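\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\cpt}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\can}{\omega_{\rm can}}

\title{Compact Real Forms of Mechanical Systems\\ without Hyperk\"ahler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

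\begin{document}
\maketitle

\begin{abstract}
Arathoon and Fontaine proved that every analytic mechanical system on a real, complex or quaternionic Grassmannian shares its complexification with a Hamiltonian system on an open subset of a compact symplectic manifold. Their proof passes through a hyperk\"ahler quotient. We give a short proof which treats the three cases together, by splitting a matrix involution into its Hermitian and skew-Hermitian parts. The same formula shows that the open subset can be taken to be dense, and identifies the system which lives on it.
\end{abstract}

\section{Background and outline}

Two real Hamiltonian systems can have the same complexification even though one phase space is a cotangent bundle and the other lies in a compact manifold. Real forms of Hamiltonian systems were studied on vector spaces in \cite{GKMV} and on manifolds by Arathoon and Fontaine \cite{AF}, whose main result produces such a pair from any analytic mechanical system on a Grassmannian. To prove it they construct a hyperk\"ahler quotient, identify it in each of three complex structures, and follow a list of involutions through these identifications. The complex Grassmannians then need a further argument.

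We show that none of this is required. Our proof uses the square root of a positive matrix, the momentum map of a cotangent bundle, and the identity theorem. It uses no result of \cite{AF}. The sections are outlined below, together with the earlier work on which they draw.

\subsection{Introduction}

We fix the terminology and describe a conjugacy class $\orb$ of complex matrices $J$ with $J^2=1$. It has two real forms. The first, $\D$, consists of matrices over $\F=\R$, $\C$ or $\Q$. The second, $\cpt$, consists of Hermitian matrices and is compact. Up to an affine change of variable these are the spaces used in \cite{AF}.

\subsection{Cotangent bundles}

What is needed is a symplectomorphism from the cotangent bundle of the Grassmannian onto $\D$ which turns the reversal of momenta into $J\mapsto J^\dagger$. Hyperbolic adjoint orbits such as $\D$ are known to be cotangent bundles \cite{ABB,GGS,MT1}, but the usual identification is affine on the fibres and lacks this property. We use instead
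\[
\Psi(E,A)=E\sqrt{1-A^2}+A,
\]
where the Hermitian involution $E$ is a point of the Grassmannian and the skew-Hermitian matrix $A$ is a covector. Reversal of momenta is visibly the adjoint. The map is symplectic because it preserves the momentum map and a reflection fixes the image of each fibre.

The map itself is not new. It is the inverse of the map $\Phi$ of \cite{AF}, which belongs to the hyperk\"ahler geometry studied in \cite{BG,Br}. Its fibres are those of the polar decomposition of involutions, due to Corach, Porta and Recht \cite{CPR}. The idea of proving that an equivariant map is symplectic by comparing momentum maps, and then checking an isotropic complement to the orbits, is one I take from Bimmermann \cite{Bi1}. The contribution here is the formula in these coordinates and the short proof that it allows.

\subsection{Dynamical systems}

The identity theorem then gives the main result of \cite{AF}.

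\begin{Theorem*}
Every real analytic mechanical system on a Grassmannian over $\R$, $\C$ or $\Q$ is a real form of a holomorphic Hamiltonian system which has a second real form on a non-empty open subset of a compact symplectic manifold.
\end{Theorem*}

We prove the precise version \cite[Theorem~5.8]{AF}, in which the whole phase space and the whole compact manifold are real forms of one space $\orb$, and the Hamiltonian need only be even in the momenta. The proof consists of Theorems~\ref{psi} and~\ref{main}. Afterwards we check that $\Psi^{-1}=\Phi$, and show that for mechanical systems the open subset can be taken to be dense.

The closest work to this last point is that of Mart\'inez Torres \cite{MT2}. For general coadjoint orbits of compact groups with a suitable involution, he identifies a dense open subset with a bounded domain in a cotangent bundle, and with a bounded domain in a hyperbolic orbit by a Wick rotation. His methods include K\"ahler potentials and Liouville flows. See also \cite{Bi2} for symmetric $R$-spaces.

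\section{Introduction}

\subsection{Real forms}

We follow the conventions of \cite{AF}. Let $(M,\Omega)$ be a holomorphic symplectic manifold. A real submanifold $N$ is a \emph{real form} if $T_xM=T_xN\oplus\ii T_xN$ for all $x\in N$. It is \emph{real-symplectic} if $\Omega|_N$ is real and \emph{imaginary-symplectic} if $\Omega|_N$ is imaginary. Since $\Omega$ is complex bilinear, $\Real\Omega$ or $\Imag\Omega$, respectively, is then a symplectic form on $N$. If a holomorphic function $f$ is real on such an $N$, the Hamiltonian system of $f|_N$ is called a real form of $(M,\Omega,f)$. Its vector field is the restriction of $X_f$ in the first case and of $\ii X_f$ in the second.

An analytic real form $N$ looks like $\R^d\subset\C^d$ in suitable holomorphic charts. This has two standard consequences \cite{WB}.
\begin{itemize}
\item[(I)] Two holomorphic functions on a connected open set $W$ are equal if they agree on $W\cap N$ and this set is non-empty.
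\item[(E)] A real analytic function on $N$ extends holomorphically to a neighbourhood of $N$.
\end{itemize}
For (E), Taylor series give extensions to thin disc bundles over small open subsets of $N$, taken inside one tubular neighbourhood. These agree on overlaps by (I).

\subsection{A conjugacy class of involutions}

Fix $\F\in\{\R,\C,\Q\}$ and $0<m<n$. Let $\g$ be the real algebra of $n\times n$ matrices over $\F$, with conjugate transpose $\dagger$. Let $K$ be its unitary group and $\kk$ the space of skew-Hermitian matrices. Put $\tau(X)=\frac12\Real\Tr X$. Then $\tau(XY)=\tau(YX)$ and $\tau(X^\dagger)=\tau(X)$. Hence the form $\tau(XY)$, which is negative definite on $\kk$, makes Hermitian matrices orthogonal to $\kk$. Define
\[
\D=\{J\in\g\mid J^2=1,\ \Real\Tr J=2m-n\},\qquad \Gr=\{E\in\D\mid E^\dagger=E\}.
\]
The set $\D$ is a single conjugacy class of ${\rm GL}_n\F$. The set $\Gr$ is a single conjugacy class of $K$, and taking the $+1$-eigenspace identifies it with the Grassmannian $\Gr_\F(m;n)$.

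The class $\D$ carries the conjugation-invariant Kostant--Kirillov--Souriau form
\[
\omega_J([X,J],[Y,J])=\tau(J[X,Y]),\qquad X,Y\in\g.
\]
We need two of its properties. Since $\tau(J[X,Y])=\tau(X[Y,J])$,
\begin{equation}\label{momentum}
\omega_J([X,J],v)=\tau(Xv)\qquad\text{for all } v\in T_J\D.
\end{equation}
Since $[X,J]^\dagger=[-X^\dagger,J^\dagger]$ and $\tau(J^\dagger[X^\dagger,Y^\dagger])=-\tau(J[X,Y])$,
\begin{equation}\label{anti}
\text{the map } J\mapsto J^\dagger \text{ pulls } \omega \text{ back to } -\omega.
\end{equation}

\subsection{Two real forms of the complex class}

Realise $\g$ as an algebra of complex matrices in the usual way, which respects $\dagger$. Then $\g^\C=\g\oplus\ii\g$ is the algebra in the third column below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\F&\text{embedding}&\g^\C&\cpt\\\hline
\R&X\mapsto X&M_n(\C)&\Gr_\C(m;n)\\
\C&X\mapsto{\rm diag}(X,\overline X)&M_n(\C)\oplus M_n(\C)&\Gr_\C(m;n)\times\Gr_\C(m;n)\\
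\Q&X+Y{\rm j}\mapsto\left(\begin{smallmatrix}X&Y\\-\overline Y&\overline X\end{smallmatrix}\right)&M_{2n}(\C)&\Gr_\C(2m;2n)
\end{array}
\]
The complex-linear extension of $\tau$ is a positive multiple of the trace. Let $\orb$ be the conjugacy class in $\g^\C$ which contains $\D$. It is a connected complex manifold, preserved by $\dagger$, with holomorphic symplectic form
\[
\Omega_J([X,J],[Y,J])=\ii\,\tau(J[X,Y]),\qquad X,Y\in\g^\C.
\]
Since $T_J\orb=[\g,J]\oplus\ii[\g,J]$ for $J\in\D$, the class $\D$ is an imaginary-symplectic form of $\orb$, with $\Imag\Omega=\omega$.

Let $\cpt$ be the set of Hermitian elements of $\orb$. By the spectral theorem it is a single unitary conjugacy class, namely the compact manifold in the last column, and it contains $\Gr$. Its tangent space at $J$ is $[\mathfrak u,J]$, where $\mathfrak u$ is the space of skew-Hermitian elements of $\g^\C$. This tangent space consists of Hermitian matrices and $\g^\C=\mathfrak u\oplus\ii\mathfrak u$, so $\cpt$ is a real form. It is real-symplectic because the product of a Hermitian and a skew-Hermitian complex matrix has imaginary trace.

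\section{Cotangent bundles}

\subsection{A matrix model}

Let $E\in\Gr$. The map $X\mapsto[X,E]$ sends $\kk$ onto $T_E\Gr$. Its kernel consists of the matrices commuting with $E$, and the orthogonal complement of the kernel consists of those anticommuting with $E$. Therefore
\[
T^*\Gr=\{(E,A)\in\Gr\times\kk\mid AE=-EA\},
\]
where $A$ is the covector $[X,E]\mapsto\tau(XA)$. The group $K$ acts by conjugating both entries. Write $\widehat X$ for the vector field generated by $X\in\kk$. The canonical one-form $\lambda$ is invariant and $\lambda(\widehat X)=\tau(XA)$, so Cartan's formula gives, for $\can=-\dd\lambda$,
\begin{equation}\label{canmomentum}
\can(\widehat X,\cdot\,)=\dd\,\tau(XA).
\end{equation}

\subsection{An explicit symplectomorphism}

For $A\in\kk$ the matrix $1-A^2=1+AA^\dagger$ is positive definite. Its positive square root $R$ depends analytically on $A$. It is also a real polynomial in $A^2$, so it commutes with every matrix that commutes or anticommutes with $A$.

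\begin{Theorem}\label{psi}
The map
\[
\Psi\colon (T^*\Gr,\can)\longrightarrow(\D,\omega),\qquad \Psi(E,A)=E\sqrt{1-A^2}+A,
\]
is a $K$-equivariant analytic symplectomorphism, and $\Psi(E,-A)=\Psi(E,A)^\dagger$.
\end{Theorem}

\begin{proof}
Write $J\in\g$ as $S+A$, with $S$ Hermitian and $A$ skew-Hermitian. The Hermitian and skew-Hermitian parts of the equation $J^2=1$ are
\[
S^2=1-A^2,\qquad SA=-AS.
\]
These hold if and only if $S=ER$ for a Hermitian involution $E$ which anticommutes with $A$, namely $E=SR^{-1}$. The real trace of an involution is an integer, so it is constant along the path $E\sqrt{1-t^2A^2}+tA$ from $E$ to $J$. Thus $J\in\D$ if and only if $E\in\Gr$. It follows that $\Psi$ is a bijection with analytic inverse $J\mapsto(SR^{-1},A)$. Equivariance and the identity $\Psi(E,-A)=\Psi(E,A)^\dagger$ can be read off the formula.

It remains to show that $\beta=\Psi^*\omega-\can$ is zero. Let $X\in\kk$. Since $ER$ is Hermitian, $\tau(X\Psi)=\tau(XA)$. Equivariance, \eqref{momentum} and \eqref{canmomentum} then give
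\[
\beta(\widehat X,\cdot\,)=\dd\,\tau(X\Psi)-\dd\,\tau(XA)=0.
\]
As $K$ is transitive on $\Gr$, every tangent vector to $T^*\Gr$ is the sum of some $\widehat X$ and a vector tangent to a fibre. So it suffices to show that $\beta$ vanishes on each fibre, where $\can$ is already zero. For fixed $E$ and all $A$ in its fibre,
\[
E\,\Psi(E,A)^\dagger E=E(ER-A)E=\Psi(E,A).
\]
The image of the fibre is therefore fixed pointwise by $J\mapsto EJ^\dagger E$. This map reverses $\omega$, by \eqref{anti} and invariance under conjugation. Hence $\Psi^*\omega=-\Psi^*\omega=0$ on the fibre.
\end{proof}

\section{Dynamical systems}

\subsection{The compact real form}

A mechanical system on $\Gr$ has Hamiltonian $H(E,A)=g_E(A,A)+V(E)$, where $g$ is an inner product on the fibres and $V$ is a potential. Such a function is \emph{even}, meaning that $H(E,-A)=H(E,A)$. The theorem stated in the outline is therefore contained in the following.

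\begin{Theorem}\label{main}
Let $H$ be a real analytic function on $T^*\Gr$. Then $H\circ\Psi^{-1}$ extends to a holomorphic function $H^\C$ on a connected open set $W\subset\orb$ with $\D\subset W$ and $W^\dagger=W$. For any such extension, $W\cap\cpt$ is a non-empty open subset of the compact symplectic manifold $\cpt$, and $H^\C$ is real on it if and only if $H$ is even. In that case
\[
(T^*\Gr,\can,H)\qquad\text{and}\qquad(W\cap\cpt,\Real\Omega,H^\C)
\]
are real forms of the same system $(W,\Omega,H^\C)$. If the extension exists on $W=\orb$, the second system is defined on all of $\cpt$.
\end{Theorem}

\begin{proof}
By (E) there is an extension to a neighbourhood $W_0$ of $\D$. Since $\D\cong T^*\Gr$ is connected and $\D^\dagger=\D$, we may take for $W$ the component of $W_0\cap W_0^\dagger$ containing $\D$. For any admissible $W$, the set $W\cap\cpt$ contains $\Gr$.

The function $F(J)=\overline{H^\C(J^\dagger)}$ is holomorphic on $W$. By Theorem~\ref{psi},
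\[
F(\Psi(E,A))=H(E,-A),
\]
so $H$ is even if and only if $F=H^\C$ on $\D$. On the other hand $F=\overline{H^\C}$ on $W\cap\cpt$, so $H^\C$ is real there if and only if $F=H^\C$ on $W\cap\cpt$. By (I), each of these conditions is equivalent to $F=H^\C$ on $W$. Finally, $\Psi$ identifies $(T^*\Gr,\can,H)$ with $(\D,\Imag\Omega,H^\C)$.
\end{proof}

This completes the proof. The rest of the section compares the result with \cite{AF} and refines it.

\subsection{Comparison with the hyperk\"ahler map}

The substitution $\xi=\frac{\ii}{2}(1+J)$ identifies $\orb$ with the coadjoint orbit ${\rm Orb}(\ii)$ of \cite{AF}, or with ${\rm Orb}(\ii)\times{\rm Orb}(\ii)$ when $\F=\C$. It takes $\Omega$ to a positive multiple of the form $\Tr(\xi[X,Y])$, and takes $\D$ and $\cpt$ to the two real forms in \cite[Theorem~5.8]{AF}. That theorem is phrased in terms of a particular map $\Phi(\xi)=(\Pi,\eta)$. It is given on ${\rm Orb}(\ii)$ by \cite[Theorem~4.6]{AF}
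\[
\Pi=\bigl\{x+\sqrt{\xi^\dagger\xi}\,x\mid x\in{\rm im}\,\xi\bigr\},\qquad
\eta=\tfrac12\bigl(\sqrt{\xi^\dagger\xi}-\sqrt{\xi\xi^\dagger}-\ii\xi-\ii\xi^\dagger\bigr),
\]
and is restricted to real or quaternionic involutions in the other two cases. We take these formulas as the definition of $\Phi$.

\begin{Proposition}\label{same}
Let $J=\Psi(E,A)$ in $M_n(\C)$ and $\xi=\frac{\ii}{2}(1+J)$. Then $\Pi$ is the $+1$-eigenspace of $E$ and $\eta=\frac12(1+E)A$.
\end{Proposition}

\begin{proof}
The matrix $EA$ is Hermitian, commutes with $R$, and has square $R^2-1$. Hence $EJ=R+EA$ is positive definite. Put $P=\frac12(1+J)$, so that $P^2=P=JP$ and $\xi=\ii P$. The matrix $EP=\frac12(E+EJ)$ is Hermitian, that is, $EP=P^\dagger E$. It follows that $(EP)^2=P^\dagger P$ and $EP=P^\dagger(EJ)P\ge0$. Therefore $\sqrt{\xi^\dagger\xi}=EP$, and conjugating by $E$ gives $\sqrt{\xi\xi^\dagger}=PE$.

Now $\Pi=(1+E)({\rm im}\,P)$ lies in the $+1$-eigenspace of $E$. It has the same dimension $m$, because $1+\sqrt{\xi^\dagger\xi}$ is invertible. Lastly,
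\[
2\eta=EP-PE+P-P^\dagger=EA+A.\qedhere
\]
\end{proof}

Thus $A=\eta-\eta^\dagger$ and $\Real\Tr(X\eta)=\tau(XA)$ for $X\in\kk$, so $\eta$ and $A$ are the same covector and $\Phi=\Psi^{-1}$. The formula for $\Psi$ commutes with the inclusions of real and quaternionic matrices into complex ones. So the equality holds in these cases too, up to the constant by which one normalises the trace pairing. Theorem~\ref{main} with $W=\orb$ therefore contains both parts of \cite[Theorem~5.8]{AF}.

\subsection{The system on the compact form}

Substituting an imaginary momentum into $\Psi$ makes the second system explicit. Let $U$ be the set of $(E,B)\in T^*\Gr$ for which $B$ has operator norm $\|B\|<1$.

\begin{Proposition}\label{dense}
The map $(E,B)\mapsto E\sqrt{1+B^2}+\ii B$ is a diffeomorphism of $U$ onto a dense open subset of $\cpt$, and pulls $\Omega$ back to $-\can$. If $H=g_E(A,A)+V(E)$ is an analytic mechanical Hamiltonian, then $W$ can be chosen to contain this subset, and there
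\[
H^\C=V(E)-g_E(B,B).
\]
\end{Proposition}

\begin{proof}
A Hermitian element of $\g^\C$ has the form $J=S+\ii B$, with $S\in\g$ Hermitian and $B\in\kk$. It is an involution if and only if $S^2=1+B^2$ and $SB=-BS$. For such a $J$, the matrix $S$ is invertible exactly when $\|B\|<1$. As in Theorem~\ref{psi}, we then have $S=E\sqrt{1+B^2}$ for a unique Hermitian involution $E\in\g$ anticommuting with $B$. For $|z|\,\|B\|<1$ the binomial series defines involutions
\[
\Psi_z(E,B)=E\sqrt{1-z^2B^2}+zB,
\]
which depend holomorphically on $z$ and join $E=\Psi_0$ to $J=\Psi_\ii$. By continuity of the trace on each block, $J\in\cpt$ if and only if $E\in\Gr$. So $\Psi_\ii$ is a diffeomorphism of $U$ onto the subset of $\cpt$ where $\det S\neq0$. This subset is dense, since $\det S$ is analytic on the connected manifold $\cpt$ and non-zero on $\Gr$.

For real $z$, Theorem~\ref{psi} gives $\Psi_z^*\Omega=\ii z\,\can$. On a fixed pair of tangent vectors to $U$ both sides are holomorphic in $z$, so the identity holds at $z=\ii$.

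For the last statement, regard $g_E$ as a bilinear form on $\kk$ by projecting orthogonally onto the fibre over $E$. Extend $E\mapsto g_E$ and $V$ to a neighbourhood of $\Gr$ in $\g$ by the nearest-point retraction, which is analytic. By (E) they extend holomorphically to a neighbourhood $\mathcal N$ of $\Gr$ in $\g^\C$. Split $J\in\orb$ as $S+A$ using the complex-linear extension of the splitting of $\g$. Where $1-A^2$ has no eigenvalue in $(-\infty,0]$, the principal square root defines a holomorphic function $E=S(1-A^2)^{-1/2}$. Let $W_0$ be the open set on which this function is defined and takes values in $\mathcal N$.

On $W_0$ the function $g_E(A,A)+V(E)$, with $g_E$ extended complex bilinearly, is a holomorphic extension of $H\circ\Psi^{-1}$. For $(E,B)\in U$, the path $\Psi_{\ii t}(E,B)$, $0\le t\le1$, starts in $\D$ and stays in $W_0\cap\cpt$. It therefore lies in the component $W$ of $W_0\cap W_0^\dagger$ containing $\D$. At its endpoint $A=\ii B$, which gives the formula.
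\end{proof}

Changing the signs of both the symplectic form and the Hamiltonian leaves the motion unchanged. So on this dense subset the second system is the original one with its potential reversed, restricted to $\|B\|<1$.

\begin{Example}[the simple pendulum]
Take $\F=\R$, $m=1$ and $n=2$, and write
\[
E=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad
A=\begin{pmatrix}0&-p\\ p&0\end{pmatrix}.
\]
Then $\Psi=\sqrt{1+p^2}\,E+A$ projects a cylinder horizontally onto a hyperboloid of one sheet. Putting $p=\ii h$ gives Archimedes' area-preserving map from the cylinder $|h|<1$ onto the sphere $\cpt$ with its poles removed. The Hamiltonian $p^2+\cos\theta$ becomes $\cos\theta-h^2$, as found in \cite{AF}. This function has no limit at the poles, so the dense subset in Proposition~\ref{dense} cannot in general be replaced by all of $\cpt$.
\end{Example}

\section{Concluding comments}

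Arathoon and Fontaine suggest that their theorem should extend to all coadjoint orbits of compact groups, on the ground that the complexified orbits are hyperk\"ahler. The proof above asks for less than a hyperk\"ahler structure. It needs an equivariant analytic diffeomorphism which preserves the momentum map, sends fibres to isotropic submanifolds, and turns reversal of momenta into the adjoint. For Grassmannians the quadratic equation $J^2=1$ supplies such a map at once. We have not treated other orbits, where the equation has higher degree. The Liouville flows of \cite{MT2} seem a natural substitute there.

\end{document}
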